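# A short proof that every bimodule planar algebra comes from a bimodule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das, Ghosh and Gupta proved that the planar algebras of bifinite bimodules over II₁ factors are exactly the connected, finite-dimensional, positive C\*-planar algebras, spherical or not. We give a short direct proof. We adjoin infinitely many circular elements to the planar algebra. One weak limit then gives factoriality and all relative commutants, and the required bimodule is a corner of the resulting algebra. The construction uses no Jones tower, no spectral analysis and no perturbation of planar algebras.

## 1. Introduction

A *bimodule planar algebra* [DGG] is a shaded C\*-planar algebra $P$ with finite-dimensional box spaces $P_{\pm k}$, with $P_{\pm0}=\mathbb C$, and with positive definite left and right picture traces. It need not be spherical, and its two loop values $\delta_\pm$ may differ. Every bifinite bimodule $H$ over II₁ factors has such a planar algebra $P^H$. The main theorem is the converse.

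**Theorem A.** *For every bimodule planar algebra $P$ there are II₁ factors $A,B$ with separable preduals and a bifinite $A$–$B$ bimodule $H$ such that $P^H\cong P$ as \*-planar algebras.*

This is [DGG, Theorem 5.13], where it is stated for $\delta_+\delta_->1$. We prove it in §§3–5. Section 6, which is not needed for Theorem A, gives short proofs of the other theorems of the correspondence, [DGG, Theorems 5.2, 5.4 and 5.11].

### Previous proofs

Popa reconstructed extremal subfactors [P95], and then all finite index subfactors [P02], from their lattices of relative commutants, using amalgamated free products. Guionnet, Jones and Shlyakhtenko [GJS] gave a planar proof in the spherical case. The shortest proofs I know in that case are those of Jones–Shlyakhtenko–Walker [JSW] and Kodiyalam–Sunder [KS].

There are also realization theorems for C\*-tensor categories and bicategories [Y, BHP, GY1, GY2]. Theorem A asks in addition that a prescribed, possibly non-spherical, duality be realized; see [Pe] for this extra datum.

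The simplest proof of the full statement known to me is that of [DGG], which builds on [JSW, KS]. It has five steps.

1. Construct a sequence of graded algebras, and prove boundedness by diagrammatic estimates.
2. Compute the relative commutants. This requires decomposing $L^2$ as a bimodule over the algebra generated by a cup, a spectral argument, and a recursion for commutators with a second element.
3. Identify the sequence as a Jones tower.
4. In the non-spherical case this tower has the wrong planar algebra. So perturb the input by a weight, and identify the output through an $L^2$-expansion of a Pimsner–Popa basis.
5. Compress the standard bimodule, and transport its planar algebra through two comparison theorems.

### What is new

The contribution is the proof. We build one algebra, containing $P$ and elements $s_1,s_2,\dots$, with an expectation $E$ onto $P$. Step 1 reduces to a first-return argument on a tree. Any polynomial involves only finitely many of the $s_i$, and as a result

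$$s_i\,y\,s_i^*\longrightarrow 1\otimes E(y)\quad\text{weakly}.$$

This formula replaces step 2. We also use the right picture trace of $P$ itself as the trace of the algebra. The cups of $P$ are then equal to the cups of the bimodule, so steps 3–5 disappear. Spherical and non-spherical planar algebras of every index, including index 1, are treated by the same argument.

The ingredients have precedents. The $s_i$ form an operator-valued circular system in the sense of Voiculescu, Speicher and Shlyakhtenko; see [S]. Semifinite free models appear in [PS, BHP, GY1], and bimodules realized as corners appear in [BHP, HH]. Computing relative commutants from weakly null sequences is a technique of Popa, who used it for free products.

Beyond the definitions in §2, the proof of Theorem A uses only textbook facts about traces and projections in von Neumann algebras [Di].

## 2. Notation

### The planar algebra as a category

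A *word* is a finite alternating sequence of the letters $X,\bar X$, pictured as parallel strings. The letter $X$ has sign $+$ on its left and $-$ on its right, and $\bar X$ has the reverse. There are two empty words, written $+$ and $-$. The symbol $Y$ always denotes a letter.

If $u,v$ have the same left sign $\varepsilon$ and the same right sign, put $C(u,v)=P_{\varepsilon(|u|+|v|)/2}$. Its elements are drawn with $u$ at the bottom, $v$ on top and the distinguished interval on the left. Otherwise put $C(u,v)=0$. Write $C(u)=C(u,u)$.

Stacking and juxtaposition give composition and $\otimes$. The cups $r_Y\in C(\pm,Y\bar Y)$ satisfy

$$(r_{\bar Y}^*\otimes1_{\bar Y})(1_{\bar Y}\otimes r_Y)=1_{\bar Y}.\tag{1}$$

Normalized cups embed a word isometrically in any longer word with the same two signs, so $C$ is a C\*-category.

Let $\operatorname{tr}$ and $\operatorname{tr}_\ell$ denote closing all strings on the right and on the left, respectively. They are faithful positive traces on $C$. With $d_w=\operatorname{tr}(1_w)$ we have $\operatorname{tr}(f\otimes 1_w)=d_w\operatorname{tr}(f)$. In particular $d_X=\delta_+$ and $d_{\bar X}=\delta_-$.

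### The planar algebra of a bimodule

We recall the standard duality for bifinite bimodules [Bi], writing $\boxtimes$ for the relative tensor product. A bifinite bimodule ${}_AK_B$ has a *right basis*: finitely many bounded vectors $\xi_k$ such that $\xi=\sum_k\xi_k\langle\xi_k,\xi\rangle_B$ for all bounded $\xi$. Products of bases are bases. The *cup* of $K$ is the bimodule map

$$L^2A\to K\boxtimes\bar K,\qquad 1\mapsto\sum_k\xi_k\boxtimes\bar\xi_k,\tag{2}$$

which does not depend on the basis. Caps are the adjoints of cups.

The cups satisfy (1), and both half-turn rotations of an intertwiner $T$ equal $\bar\xi\mapsto\overline{T^*\xi}$. Thus bifinite bimodules form a pivotal 2-category. In such a category the value of a string diagram is invariant under planar isotopy, so every 1-cell defines a planar algebra [Gh].

This is the definition of $P^H$ in [DGG]. Its box spaces are the algebras of bimodule endomorphisms of the alternating products of $H$ and $\bar H$. A tangle is evaluated by cutting it into horizontal strips, each containing one box, cup or cap.

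To prove Theorem A it therefore suffices to represent $C$ by intertwiners between these products, preserving composition, adjoints, tensor products and cups, and bijectively on each $C(w)$.

## 3. A tracial algebra

### Adding and removing a string on the left

For each word $u$ there is exactly one letter $Y$ such that $Yu$ is a word. Put $\sigma u=Yu$ and $\sigma(f)=1_Y\otimes f$. We need the adjoint of $\sigma$ with respect to $\operatorname{tr}$.

The algebra $C(Y)$ is finite-dimensional, so there is a positive $h_Y\in C(Y)$ with

$$\operatorname{tr}_\ell(h_Yfh_Y)=\operatorname{tr}(f)\qquad(f\in C(Y)).$$

(Here $h_X^{-2}$ is the trace intertwiner of [DGG]. This is the only adjustment that non-sphericality requires.) For $\sigma u=Yu$ define

$$\rho_u=\big((1_{\bar Y}\otimes h_Y)\,r_{\bar Y}\big)\otimes1_u\in C(u,\sigma^2u),$$

and for $f\in C(\sigma u,\sigma v)$ put $\Phi(f)=\rho_v^*\,\sigma(f)\,\rho_u\in C(u,v)$. Then

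$$\Phi(f\sigma(g))=\Phi(f)g,\qquad\Phi(1_{Yu})=d_Y1_u,\qquad\operatorname{tr}(\Phi(f)g)=\operatorname{tr}(f\sigma(g)).\tag{3}$$

The first two identities are immediate. By the first, the third reduces to $\operatorname{tr}\Phi(f)=\operatorname{tr}f$ for $f\in C(Yu)$. After the strings of $u$ are closed on the right, this is the definition of $h_Y$.

### The generators

Consider the tree of finite sequences $\alpha$ of nonzero integers, rooted at the empty sequence $o$. A *matrix from $u$ to $v$* is a family

$$x=(x_{\beta,\alpha}),\qquad x_{\beta,\alpha}\in C(\sigma^{|\alpha|}u,\sigma^{|\beta|}v),$$

with finitely many nonzero entries in each row and column. Products and adjoints are the usual ones for matrices. Define $x\otimes1_w$ entrywise, and put $E(x)=x_{o,o}\in C(u,v)$.

Identify $f\in C(u,v)$ with the diagonal matrix $f_{\alpha,\alpha}=\sigma^{|\alpha|}(f)$. For $i\geq1$, let $s_i=s_{i,u}$ be the matrix from $u$ to $\sigma u$ whose nonzero entries are

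$$(s_i)_{\alpha,\,\alpha i}=1,\qquad (s_i)_{\alpha(-i),\,\alpha}=\sigma^{|\alpha|}(\rho_u).$$

Here $\alpha j$ is $\alpha$ with $j$ appended. Note that $s_{i,u}\otimes1_w=s_{i,uw}$. We omit $u$ when the context determines it.

The *generators* are the morphisms of $C$, the $s_i$ and the $s_i^*$. A *monomial* is a composable string of generators. Let $D(u,v)$ be the span of the monomials from $u$ to $v$. Then $D=\bigoplus_{u,v}D(u,v)$ is a \*-algebra, with non-composable products equal to zero. Define $\operatorname{Tr}=\operatorname{tr}\circ E$ on each $D(u,u)$, and $\operatorname{Tr}=0$ on the other summands.

For $x\in D(u,v)$, $g\in C(w,w')$ and $f,f'$ in $C$, inspection of the entries gives

$$\begin{gathered}(x\otimes1_{w'})(1_u\otimes g)=(1_v\otimes g)(x\otimes1_w),\\ E(fxf')=fE(x)f',\qquad E(x\otimes1_w)=E(x)\otimes1_w.\end{gathered}\tag{4}$$

**Lemma 1.** *For a monomial $x$,*

$$E(s_ix)=\sum_{x=y\,s_i^*z}\sigma(Ey)\,Ez,\qquad E(xs_i)=\sum_{x=y\,s_i^*z}Ey\;\Phi(Ez).\tag{5}$$

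*Both sums run over the occurrences of $s_i^*$ in $x$.*

*Proof.* The $(o,o)$ entry of a product of generators is a sum over walks on the tree from $o$ to $o$, with pauses allowed. Every generator $t$ satisfies $t_{j\beta,j\alpha}=\sigma(t_{\beta,\alpha})$. Hence, for a monomial $y$, the walks from $j$ to $j$ that avoid the root contribute $\sigma(Ey)$ in total.

In $E(s_ix)$ the first step goes from $o$ to $i$, with entry $1$. Split the walk at its first return to $o$. Only $s_i^*$ can make this step, again with entry $1$. This gives the first formula.

In $E(xs_i)$ the last step goes from $-i$ to $o$, with entry $\rho$. Split the walk at its last departure from $o$. Only $s_i^*$ can make this step, with entry $\rho^*$. The resulting term is $Ey\,\rho^*\sigma(Ez)\rho=Ey\,\Phi(Ez)$. ∎

**Lemma 2.** *$\operatorname{Tr}$ is a positive trace on $D$. Left multiplication by each generator is bounded for $\|x\|_2=\operatorname{Tr}(x^*x)^{1/2}$, and the bound for $s_i$ does not depend on $i$.*

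*Proof.* It suffices to check $\operatorname{Tr}(tx)=\operatorname{Tr}(xt)$ for generators $t$. For $t$ in $C$ this follows from (4). For $t=s_i$, the two sums in (5) have the same trace term by term, by (3). For $t=s_i^*$, take adjoints.

The summands of $D$ are orthogonal, and every matrix $x$ satisfies

$$\operatorname{tr}E(x^*x)=\sum_\alpha\operatorname{tr}(x_{\alpha,o}^*x_{\alpha,o})\geq0.$$

Left multiplication by $f$ in $C$ has norm at most $\|f\|$. Write $s_i=a+b$ according to its two kinds of entries. Then $a^*a$ is a projection and $b^*b=d_Y1$. So left multiplication by $s_i$, and hence by its adjoint, has norm at most $1+d_Y^{1/2}$. ∎

### Completion

By Lemma 2, $D$ modulo its null vectors is a Hilbert algebra. It therefore generates a von Neumann algebra $\mathcal M$ on its Hilbert space completion, and $\operatorname{Tr}$ extends to a faithful normal semifinite trace on $\mathcal M$ [Di, I.5–I.6]. The Hilbert space is separable. The projections $1_u$ have finite trace $d_u$ and sum to $1$.

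Put $\mathcal M(u,v)=1_v\mathcal M1_u$ and $\mathcal M(u)=\mathcal M(u,u)$. Since $\operatorname{tr}$ is faithful, $C(u,v)$ embeds in $\mathcal M(u,v)$. The map $E$ extends to the orthogonal projection onto this finite-dimensional subspace.

The map $x\mapsto x\otimes1_w$ is a \*-homomorphism on the part of $D$ whose right sign is the left sign of $w$. It multiplies the trace by the constant $d_w$, so it extends normally to the weak closure. The identities (4) and $\operatorname{Tr}=\operatorname{tr}\circ E$ persist by continuity.

## 4. The limit formula

**Lemma 3.** *For $y\in\mathcal M(u)$ and $z\in\mathcal M(\sigma u)$, as $i\to\infty$,*

$$s_iys_i^*\to\sigma(Ey)\qquad\text{and}\qquad s_i^*zs_i\to\Phi(Ez)\qquad\text{weakly}.$$

*Proof.* Suppose first that $y,z$ are monomials. For large $i$ neither contains $s_i^*$, so (5) has a single term:

$$\operatorname{Tr}(s_iys_i^*z)=\operatorname{tr}\big(\sigma(Ey)\,Ez\big).$$

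Both sides are bilinear in $(y,z)$ and bounded by a constant times $\|y\|_2\|z\|_2$, uniformly in $i$. Hence the left side converges to the right side for all $y,z$.

By (3) and (4), the right side equals both $\operatorname{Tr}(\sigma(Ey)z)$ and $\operatorname{Tr}(y\,\Phi(Ez))$. The two sequences in the statement are norm bounded, so both limits follow. ∎

Put $A_\pm=\mathcal M(\pm)$. Let $\mathcal M^\pm$ be the corner of $\mathcal M$ given by all words with right sign $\pm$. Generators preserve right signs, so $\mathcal M=\mathcal M^+\oplus\mathcal M^-$.

**Proposition 4.** *For every word $w$ with left sign $\varepsilon$,*

$$(A_\varepsilon\otimes1_w)'\cap\mathcal M(w)=C(w).\tag{6}$$

*The algebras $A_\pm$ are II₁ factors, and the algebras $\mathcal M^\pm$ are factors.*

*Proof.* The inclusion $\supseteq$ follows from (4). Conversely, let $y\in\mathcal M(w)$ commute with $A_\varepsilon\otimes1_w$. This algebra contains $s_i^*s_j$, so

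$$s_j^*(s_i\,y\,s_i^*)s_j=y\,s_j^*(s_is_i^*)s_j.$$

Let $i\to\infty$ and then $j\to\infty$. Lemma 3 and (3) give $d_YEy=d_Yy$, where $\sigma w=Yw$. Thus $y\in C(w)$.

Taking $w$ empty shows that $A_\varepsilon$ is a finite factor. By (5), its elements $s_1^*s_j$, $j\geq2$, are orthogonal, each of squared $2$-norm $d_Y$. So it is infinite-dimensional, hence of type II₁.

If a central projection of $\mathcal M^\varepsilon$ annihilates $1_u$, it annihilates every $s_{i,u}$, and hence $1_{\sigma u}=\lim_i s_is_i^*$. Every word with right sign $\varepsilon$ has the form $\sigma^n\varepsilon$, so $1_\varepsilon$ has full central support in $\mathcal M^\varepsilon$. Its corner $A_\varepsilon$ is a factor, and therefore so is $\mathcal M^\varepsilon$. ∎

## 5. Proof of Theorem A

For a word $w$ with left sign $\varepsilon$ and right sign $\eta$, define an $A_\varepsilon$–$A_\eta$ bimodule by

$$H_w=1_w\,L^2(\mathcal M)\,1_\eta,\qquad a\cdot\xi\cdot b=(a\otimes1_w)\,\xi\, b.$$

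In particular $H_\pm=L^2A_\pm$. We show that $A=A_+$, $B=A_-$ and $H=H_X$ satisfy the theorem.

Since $\mathcal M^\eta$ is a factor and $\operatorname{Tr}(1_\eta)=1$, the right module $H_w$ has dimension $d_w$ and endomorphism algebra $\mathcal M(w)$. Its bounded vectors are the elements of $\mathcal M(\eta,w)$, with $A_\eta$-valued inner product $\xi^*\zeta$. By comparison of projections there are finitely many $\xi_k\in\mathcal M(\eta,w)$ with

$$\sum_k\xi_k\xi_k^*=1_w,$$

and these form a right basis.

**Intertwiners.** By (4), each $f\in C(u,v)$ acts by left multiplication as a bimodule map $H_u\to H_v$. This preserves composition and adjoints. By (6), it identifies $C(w)$ with the algebra of all bimodule endomorphisms of $H_w$.

**Tensor products.** Define a bimodule map

$$H_v\boxtimes H_w\to H_{vw},\qquad\xi\boxtimes\zeta\mapsto(\xi\otimes1_w)\,\zeta.$$

It is isometric, because on both sides the inner product is $\langle\zeta,(\xi^*\xi'\otimes1_w)\zeta'\rangle$. It is onto: if $(\xi_k)$ is a right basis of $H_v$, then $\omega\in H_{vw}$ is the image of $\sum_k\xi_k\boxtimes(\xi_k^*\otimes1_w)\omega$.

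These unitaries are associative, and they are the module actions when $v$ or $w$ is empty. By (4) they carry $f\boxtimes g$ to $f\otimes g$.

**Conjugates.** For a bounded vector $\xi\in H_Y$ put

$$J_Y\xi=(\xi^*\otimes1_{\bar Y})\,r_Y\in H_{\bar Y}.$$

By (4), $J_Y(a\cdot\xi\cdot b)=b^*\cdot J_Y\xi\cdot a^*$ and

$$\|J_Y\xi\|_2^2=r_Y^*\big(E(\xi\xi^*)\otimes1_{\bar Y}\big)r_Y=\operatorname{tr}E(\xi\xi^*)=\|\xi\|_2^2.$$

By (4) and (1),

$$J_{\bar Y}J_Y\xi=(r_Y^*\otimes1_Y)(\xi\otimes1_{\bar YY})\,r_{\bar Y}=(r_Y^*\otimes1_Y)(1_Y\otimes r_{\bar Y})\,\xi=\xi.$$

Thus $J_X$ and $J_{\bar X}$ are mutually inverse antiunitaries, and they identify each of $H_X,H_{\bar X}$ with the conjugate bimodule of the other. In particular the left dimension of $H$ is $d_{\bar X}<\infty$, so $H$ is bifinite. The $H_w$ are now identified with the alternating products of $H$ and $\bar H$.

**Cups.** Under these identifications, the cup (2) of $H_Y$ sends $1$ to

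$$\sum_k(\xi_k\otimes1_{\bar Y})\,J_Y\xi_k=\Big(\sum_k\xi_k\xi_k^*\otimes1_{\bar Y}\Big)r_Y=r_Y.$$

So it is left multiplication by $r_Y$, for both $Y=X$ and $Y=\bar X$.

All the conditions at the end of §2 hold. Hence $P\cong P^H$. ∎

## 6. The rest of the correspondence

The *normalization* of a bimodule planar algebra is obtained by multiplying $r_X$ by $(\delta_-/\delta_+)^{1/4}$ and $r_{\bar X}$ by the reciprocal. Both loops then have value $\delta=(\delta_+\delta_-)^{1/2}$.

Following [DGG], a planar algebra is *spherical* if closed diagrams in its normalization are invariant under spherical isotopy. Moving a string across infinity exchanges the left and right closures of a 1-box. So sphericality means that the two normalized picture traces agree on $P_{+1}$.

A bimodule is *extremal* if the normalized traces of the commutants of its two actions agree on bimodule endomorphisms. A subfactor $N\subset M$ is extremal if ${}_NL^2M_M$ is.

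**Theorem B.** *Let ${}_AH_B$ be any bifinite bimodule over II₁ factors.*

*(a) $P^H$ is a bimodule planar algebra with $\delta_+=\dim H_B$ and $\delta_-=\dim{}_AH$. It is spherical if and only if $H$ is extremal. Its tangle action is determined by multiplication, the maps $f\mapsto1\otimes f$ and $f\mapsto f\otimes1$, and the two elements $r_Yr_Y^*$.*

*(b) Let $M_{-1}\subset M_0\subset M_1\subset\cdots$ be the Jones tower of $N=A\subset M=\operatorname{End}(H_B)$, with Jones projections $e_k\in M_k$. Let $(b_i)$ be a left Pimsner–Popa basis, that is, a finite family in $M$ with $\sum_ib_i^*e_1b_i=1$. The normalization $Q$ of $P^H$ identifies with the unique bimodule planar algebra on the \*-algebras*

$$Q_{+k}=N'\cap M_{k-1},\qquad Q_{-k}=M'\cap M_k$$

*with the following properties:*

- *adding a string on the right of $Q_{+k}$, or on the left of $Q_{-k}$, is the inclusion in $Q_{+(k+1)}$;*
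- *the $k$-th Jones tangle in $Q_{+(k+1)}$ has value $\delta e_k$;*
- *closing the leftmost string of $x\in Q_{+(k+1)}$ gives $\delta^{-1}\sum_ib_i^*xb_i$.*

The planar algebra in (b) is due to Jones [J] for extremal subfactors and to Burns [Bu] in general; see also [JP].

*Proof.* In this proof $H_w$ denotes the alternating product of $H$ and $\bar H$ indexed by $w$, and $r_w$ denotes its cup. Let $R(w)$ be the II₁ factor of right-linear operators on $H_w$. We write $\otimes$ for tensor products of operators.

(a) The box spaces are relative commutants of finite index subfactors, so they are finite-dimensional C\*-algebras, and $P^H_{\pm0}=\mathbb C$. Reflecting a diagram gives its adjoint, strip by strip.

For $T\in R(w)$ and a right basis $(\xi_k)$ of $H_w$,

$$\langle r_w1,(T\otimes1)r_w1\rangle=\sum_{k,l}\langle\xi_k\boxtimes\bar\xi_k,\,T\xi_l\boxtimes\bar\xi_l\rangle=\sum_k\langle\xi_k,T\xi_k\rangle.\tag{7}$$

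The right side is the canonical trace of $R(w)$, whose value at $1$ is the right dimension. So the right picture trace is the restriction of this trace. Symmetrically, the left picture trace is the restriction of the canonical trace on left-linear operators. Positivity, the loop values, and the equivalence of sphericality with extremality follow.

For uniqueness, the listed data determine the loop values, since $(r_Yr_Y^*)^2=d_Yr_Yr_Y^*$. Cut a labelled tangle with value $f$ into strips. Pad each strip on the right with cups and caps, until all strips have the same number of endpoints at top and bottom. Each padded strip is a product of elements $1\otimes x\otimes1$, where $x$ is a label or some $r_Yr_Y^*$. Their product is a known nonzero multiple of $f\otimes rr^*\otimes\cdots\otimes rr^*$, which determines $f$.

(b) Use the normalized cups. Let $w_k$ be the word of length $k$ with left sign $+$. We first check that the factors $M_{k-1}:=R(w_k)$, with inclusions $x\mapsto x\otimes1$, form the Jones tower.

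Write $w_k=uY$, and put $c=1_u\otimes r_Y$ and $e_k=\delta^{-1}cc^*$. By (7), the map $F(x)=\delta^{-1}c^*(x\otimes1)c$ is the trace-preserving expectation $M_{k-1}\to M_{k-2}$. Clearly $e_kxe_k=F(x)e_k$. For $y\in M_k$, equation (1) gives

$$yc=(x\otimes1)c,\qquad\text{where }x=(1_{uY}\otimes r_{\bar Y}^*)(yc\otimes1_Y)\in M_{k-1}.$$

Thus $M_ke_k=M_{k-1}e_k$ and $e_kM_ke_k=M_{k-2}e_k$. A multiple of $x\mapsto xe_k$ therefore identifies $L^2M_{k-1}$ with $L^2(M_k)e_k$. On this space $M_k$ is the commutant of the right action of $M_{k-2}$, and $e_k$ acts as $F$. This is the basic construction.

By definition, $N'\cap M_{k-1}=Q_{+k}$. Let $x\in Q_{+(k+1)}$, write $w_{k+1}=Xw$, and let $L(x)\in Q_{-k}$ be $x$ with its leftmost string closed. The map

$$\Theta:M_1\to M_k,\qquad\Theta(y)=(1_X\otimes r_{\bar X}^*\otimes1_w)(y\otimes x)(1_X\otimes r_{\bar X}\otimes1_w)$$

is $M$-bimodular. We have $\Theta(1)=1_X\otimes L(x)$, and $\Theta(\delta e_1)=x$ by (1). Applying $\Theta$ to $1=\sum_ib_i^*e_1b_i$ gives

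$$1_X\otimes L(x)=\delta^{-1}\sum_ib_i^*xb_i.\tag{8}$$

For $x=1$ this says $\sum_ib_i^*b_i=\delta^2$. So if $x$ commutes with $M$, then (8) gives $\delta x=1_X\otimes L(x)$. Conversely, $1_X\otimes Q_{-k}$ commutes with $M$. Hence $f\mapsto1_X\otimes f$ identifies $Q_{-k}$ with $M'\cap M_k$, and the three properties hold.

For uniqueness we recover the data in (a). The right inclusions of the $Q_{-k}$ and the element $r_{\bar X}r_{\bar X}^*$ are read off from the embeddings $Q_{-k}\subset Q_{+(k+1)}$. Only the left inclusion of $Q_{+k}$ remains. Put $V=\delta^{k+1}e_1e_2\cdots e_{k+1}$. For $x\in Q_{+k}$ we have $VxV^*=\delta\,r_Xr_X^*\otimes x$, and therefore $1_{\bar X}\otimes x=\delta^{-1}L(VxV^*)$. ∎

Part (a) is [DGG, Theorem 5.2(i),(ii)]. Taking $H={}_NL^2M_M$ gives [DGG, Theorem 5.4] for every finite index subfactor. By (b), the normalization of $P^H$ depends only on the inclusion $A\subset\operatorname{End}(H_B)$, which gives [DGG, Theorem 5.2(iii)].

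Finally, a planar algebra with $\delta_+=\delta_-$ is its own normalization. So Theorems A and B give [DGG, Theorem 5.11]:

**Corollary C.** *Every bimodule planar algebra with $\delta_+=\delta_-$ is the planar algebra of a finite index II₁ subfactor, namely $A_+\otimes1_X\subset\mathcal M(X)$.*

## References

Theorem numbers for [DGG] refer to the arXiv version.

- **[Bi]** D. Bisch, *Bimodules, higher relative commutants and the fusion algebra associated to a subfactor*, Fields Inst. Commun. 13 (1997).
- **[BHP]** A. Brothier, M. Hartglass, D. Penneys, *Rigid C\*-tensor categories of bimodules over interpolated free group factors*, arXiv:1208.5505.
- **[Bu]** M. Burns, *Subfactors, planar algebras and rotations*, Ph.D. thesis, Berkeley, 2003.
- **[DGG]** P. Das, S. K. Ghosh, V. P. Gupta, *Perturbations of planar algebras*, Math. Scand. 114 (2014), 38–85; arXiv:1009.0186.
- **[Di]** J. Dixmier, *Von Neumann Algebras*, North-Holland, 1981.
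- **[Gh]** S. K. Ghosh, *Planar algebras: a category theoretic point of view*, J. Algebra 339 (2011).
- **[GJS]** A. Guionnet, V. F. R. Jones, D. Shlyakhtenko, *Random matrices, free probability, planar algebras and subfactors*, in *Quanta of Maths*, Clay Math. Proc. 11 (2010).
- **[GY1]** L. Giorgetti, W. Yuan, *Realization of rigid C\*-tensor categories via Tomita bimodules*, arXiv:1712.09311.
- **[GY2]** L. Giorgetti, W. Yuan, *Realization of rigid C\*-bicategories as bimodules over type II₁ von Neumann algebras*, arXiv:2010.01072.
- **[HH]** M. Hartglass, R. Hernández Palomares, *Realizations of rigid C\*-tensor categories as bimodules over GJS C\*-algebras*, arXiv:2005.09821.
- **[J]** V. F. R. Jones, *Planar algebras, I*, arXiv:math/9909027.
- **[JP]** V. F. R. Jones, D. Penneys, *The embedding theorem for finite depth subfactor planar algebras*, Quantum Topol. 2 (2011), 301–337.
- **[JSW]** V. F. R. Jones, D. Shlyakhtenko, K. Walker, *An orthogonal approach to the subfactor of a planar algebra*, Pacific J. Math. 246 (2010); arXiv:0807.4146.
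- **[KS]** V. Kodiyalam, V. S. Sunder, *From subfactor planar algebras to subfactors*, Internat. J. Math. 20 (2009).
- **[Pe]** D. Penneys, *Unitary dual functors for unitary multitensor categories*, arXiv:1808.00323.
- **[P95]** S. Popa, *An axiomatization of the lattice of higher relative commutants of a subfactor*, Invent. Math. 120 (1995).
- **[P02]** S. Popa, *Universal construction of subfactors*, J. Reine Angew. Math. 543 (2002).
- **[PS]** S. Popa, D. Shlyakhtenko, *Universal properties of $L(\mathbf F_\infty)$ in subfactor theory*, Acta Math. 191 (2003).
- **[S]** D. Shlyakhtenko, *$A$-valued semicircular systems*, J. Funct. Anal. 166 (1999).
- **[Y]** S. Yamagami, *C\*-tensor categories and free product bimodules*, arXiv:math/9910135.
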